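\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}

\title[Groups interpretable in $P$-minimal fields]{Linearity and structure of semisimple groups interpretable in arbitrary $P$-minimal fields}
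\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group interpretable in a $P$-minimal field. We assume neither definable Skolem functions nor Hensel minimality. If only finitely many elements of $G$ have a finite conjugacy class, then $G$ is linear modulo these elements. This applies to all definably semisimple groups. We characterise those as the finite extensions of definable open subgroups of automorphism groups of semisimple Lie algebras. We also show that, up to finite index, the finite kernel splits off over the bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

A field is \emph{$p$-adically closed} if it is elementarily equivalent to a finite extension of $\Qp$. An expansion $K$ of such a field is \emph{$P$-minimal} \cite{HM} if, in every elementarily equivalent structure, every definable subset of the line is semialgebraic, that is, definable in the pure field. An infinite group is \emph{definably semisimple} if it has no infinite definable abelian normal subgroup.

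\subsection*{Previous results}
Halevi, Hasson and Peterzil \cite{HHP22} proved that a definably semisimple group interpretable in a $p$-adically closed field is definably linear modulo a finite normal subgroup. They raised the extension to $P$-minimal fields in \cite[\S4.3]{HHP22}. The strongest $p$-adic version I know is in their later paper \cite{HHP23}. It covers the $P$-minimal fields that are $1$-h-minimal \emph{and} have definable Skolem functions. This is a proper subclass, by Cubides Kovacsics and Nguyen \cite{CN}. (The paper \cite{HHP23} also treats $V$-minimal and power bounded $T$-convex fields, which are not considered here.)

More is known for groups in the field sort. Gismatullin, Halupczok and Macpherson \cite{GHM} classify the definably almost simple ones in $1$-h-minimal fields, modulo the centre. They ask for a description of the definably semisimple ones \cite[Problem 1.0.4]{GHM}. For pure fields elementarily equivalent to $\Qp$, Pillay, Yao and Zhang \cite{PYZ} prove the Kneser--Tits conjecture, and show that a definable open subgroup of a simple algebraic group is bounded or of finite index. For arbitrary $P$-minimal fields, Johnson \cite{J24} proved generic differentiability, which we use.

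\subsection*{New results}
In the following statements $K$ is an \emph{arbitrary} $P$-minimal field, not necessarily saturated, and $G$ is an infinite group interpretable in $K$. The \emph{FC-centre} $\FC(G)$ is the normal subgroup of elements with finitely many conjugates.

\begin{thm}\label{A}
If $\FC(G)$ is finite, then $G/\FC(G)$ embeds definably in $\GL_d(K)$, where $d=\dim G$. If $G$ is definably semisimple, then $\FC(G)$ is finite.
\end{thm}

\begin{thm}\label{B}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is definably semisimple.
\item[(b)] $G$ has no infinite abelian normal subgroup, definable or not.
\item[(c)] There are a semisimple Lie algebra $\fg$ over $K$ and a definable homomorphism $\pi:G\to\Aut(\fg)$ with finite kernel and open image.
\end{enumerate}
\end{thm}

A simple Lie algebra $\fs$ over $K$ is \emph{isotropic} if it has a nonzero $\ad$-nilpotent element. Let $E(\fs)\le\Aut(\fs)$ be generated by the elements $\exp(\ad X)$ with $\ad X$ nilpotent. This is the group usually written $\mathbf S(K)^+$, where $\mathbf S$ is the adjoint group of $\fs$.

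\begin{thm}\label{C}
Let $G,\fg,\pi$ be as in Theorem \ref{B}(c). There is a decomposition into ideals $\fg=\fs_1\oplus\dots\oplus\fs_k\oplus\fg'$, with each $\fs_i$ simple and isotropic, and $G$ has a finite index subgroup which is a direct product $\widetilde E\times B$ of definable subgroups, such that:
\begin{enumerate}
\item $\pi$ makes $\widetilde E$ a finite central extension of $E(\fs_1)\times\dots\times E(\fs_k)$;
\item $\pi$ maps $B$ \emph{isomorphically} onto a bounded open subgroup of $\Aut(\fg')$.
\end{enumerate}
In particular, if $\pi(G)$ is bounded, then a definable finite index subgroup of $G$ is itself definably linear. In all cases $G$ is in definable bijection with a subset of some $K^N$.
\end{thm}

\begin{cor}\label{D}
Up to definable isomorphism, the infinite nonabelian definably simple groups interpretable in $K$ are exactly the groups $E(\fs)$ with $\fs$ simple and isotropic. They are semialgebraic and abstractly simple.
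\end{cor}

Theorem \ref{A} removes both extra hypotheses on the field in \cite{HHP23}, and it weakens the hypothesis on the group. Theorems \ref{B} and \ref{C} answer the $P$-minimal analogue of the problem in \cite{GHM}, for interpretable groups. As far as I know, the FC-centre criterion and the splitting in Theorem \ref{C}(2) have not been stated before even for pure $p$-adically closed fields. Section \ref{s:ex} gives examples limiting further improvement.

The main step is Proposition \ref{p:fc}: a group containing an infinite definable set of dimension $0$ has infinite FC-centre. The corresponding step in \cite{HHP22,HHP23} identifies the group law locally with addition in a power of the value group or of $K/\OO$. We replace this by a counting argument, which uses only the structure of definable sets in one variable.

\section{Background}

We name the elements of $K$ by constants and work in $\KK^{\rm eq}$, for a monster model $\KK\succ K$. From now on ``definable'' allows imaginary sorts. Parameter sets are small and may contain imaginaries. The objects definable in $K$ are the $\emptyset$-definable ones.

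We write $v:\KK^\times\to\Gamma$ for the valuation, $\OO$ for the valuation ring, $1$ for the least positive element of $\Gamma$, and $q$ for the size of the residue field. The valuation of a vector or matrix is the minimum over its entries. A ball of radius $\gamma\in\Gamma$ is a set $\{x:v(x-c)\ge\gamma\}$. We use the following known facts.

\smallskip\noindent\textbf{(P1) One variable.}
Definable subsets of $\Gamma$ are Presburger definable \cite{Cl}. Hence induction on $\Gamma_{\ge0}$ is valid for definable properties.

By semialgebraic cell decomposition \cite{De}, for each definable $Y\subseteq\KK$ there are $c_1,\dots,c_r\in\KK$ and $k\in\NN$ such that $x\in Y\Leftrightarrow x'\in Y$ whenever $v(x-x')>v(x-c_i)+k$ for all $i$. A ball of radius $\gamma$ meeting both $Y$ and its complement therefore lies in the ball of radius $\gamma-k$ about some $c_i$. Thus
\begin{equation}\label{e:balls}
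\text{for each $\gamma$, only finitely many balls of radius $\gamma$ meet both $Y$ and $\KK\setminus Y$.}
\end{equation}

\smallskip\noindent\textbf{(P2) Dimension.}
The structure $\KK$ is geometric, and a definable subset of $\KK^n$ has dimension $n$ exactly when it has interior \cite{HM}. Dimension extends to imaginaries (\cite{Ga}; see \cite[\S2]{J23}). It satisfies $\dim(ab/A)=\dim(a/Ab)+\dim(b/A)$, vanishes on $\acl(A)$, and is the $\acl$-rank over $A$ for tuples from $\KK$. For $A$-definable $X$ we have $\dim X=\max_{a\in X}\dim(a/A)$. A point attaining the maximum is \emph{generic} over $A$. A ball, as an imaginary, has dimension $0$.

The frontier of a nonempty definable subset of $\KK^n$ has smaller dimension than the set \cite{CDL}. So if $X\subseteq Y\subseteq\KK^n$ are $A$-definable and $a\in X$ is generic in $Y$ over $A$, then $X$ is a neighbourhood of $a$ in $Y$. In particular, a definable subgroup of full dimension in a definable linear group is open.

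\smallskip\noindent\textbf{(P3) NIP.}
$P$-minimal theories are dp-minimal \cite{ADHMS}. So they are NIP, and by subadditivity \cite{KOU} every definable set has finite dp-rank. By the Baldwin--Saxl lemma \cite{BS}, for each definable group there is $k$ such that any intersection of finitely many centralisers of elements is an intersection of at most $k$ of them.

\smallskip\noindent\textbf{(P4) Choice in the pure field.}
The pure field, with our constants, has definable Skolem functions \cite{vdD}. A finite subset of $\KK$ is coded by the coefficients of a polynomial, so $\acl(A)\cap\KK\subseteq\dcl(A)$ for all $A$.

\smallskip\noindent\textbf{(P5) Differentiability.}
An $A$-definable partial map $\KK^n\to\KK^m$ is defined and differentiable on a neighbourhood of each point $a$ of its domain with $\dim(a/A)=n$ \cite[Theorem 1.1]{J24}.

\smallskip\noindent\textbf{(P6) Definable compactness.}
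A definable chain of nonempty closed bounded subsets of $\KK^n$ has nonempty intersection \cite{CD}, \cite[\S2]{J24}.

\section{Zero-dimensional sets and the FC-centre}

\begin{prop}\label{p:fc}
If a definable group $G$ has an infinite definable subset of dimension $0$, then $\FC(G)$ is infinite.
\end{prop}

\subsection{Independent tuples}
Let $D$ be one of the groups $\Gamma$ and $\KK/\OO$. For $\gamma\ge0$ let $Q_\gamma\subseteq D$ be $[-\gamma,\gamma]$ or $\{x:v(x)\ge-\gamma\}/\OO$, respectively. For $j\in\NN$ the set $Q_j$ is finite. The union $\Lambda=\bigcup_{j\in\NN}Q_j$ is a subgroup of $D$ contained in $\dcl(\emptyset)$, and $m\Lambda$ is infinite for every integer $m\ge1$.

Call $a\in D^n$ \emph{independent over $A$} if $a_i\notin\acl(Aa_{\ne i})$ for all $i$. (Exchange is not assumed in $D$.) Call a subset of $D^n$ \emph{$(i,N)$-thin} if it has at most $N$ points on each line parallel to the $i$th axis. Thus $a$ is independent over $A$ exactly when it lies in no $A$-definable thin set.

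A \emph{grid of size $k$} is a product of $n$ sets of size $k$. An $(i,N)$-thin set contains at most $Nk^{n-1}$ of its points. Hence
\begin{equation}\label{e:grid}
\text{thin sets with bounds $N_1,\dots,N_r$ cannot cover a grid of size $>N_1+\dots+N_r$.}
\end{equation}

\begin{lemma}\label{l:period}
For every definable family of subsets of $D^n$ there is $m\ge1$ with the following property. If a member $X$ is $A$-definable and $a\in X$ is independent over $A$, then $a+m\Lambda^n\subseteq X$.
\end{lemma}

\begin{proof}
Consider all fibres $Y\subseteq D$ of members of the family, in all coordinate directions. We claim that for some $m$, the set $\{y\in Y:y+\lambda\notin Y\}$ is finite for all these $Y$ and all $\lambda\in m\Lambda$.

For $D=\KK/\OO$ take $m=1$. Indeed, if $\lambda\in Q_j$, apply \eqref{e:balls} with radius $-j$ to the preimage of $Y$. For $D=\Gamma$, each $Y$ satisfies $|Y\mathbin\triangle(Y+m)|\le N$ for some $m\geq 1$ and $N$. By saturation finitely many pairs $(m,N)$ suffice, and we take a common multiple of the $m$'s.

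Now let $Y$ be the fibre of $X$ through $a$ in direction $i$, and let $\lambda\in m\Lambda$. The finite exceptional set is $Aa_{\ne i}$-definable, so it omits $a_i$. Adding $\lambda$ to $a_i$ therefore gives a point of $X$, which is again independent over $A$. Repeat for each coordinate.
\end{proof}

\begin{lemma}\label{l:box}
Let $(a,b)\in D^n\times D^n$ be independent over $A$. Let $\Phi\subseteq D^n$ be finite and disjoint from $b+\Lambda^n$. Then there are $z\in D^n$ and $\gamma\ge0$ such that $z+Q_\gamma^n$ contains $b$ and misses $\Phi$, and $(a,b)$ is independent over $Az\gamma$.
\end{lemma}

\begin{proof}
Let $\Theta_{z,\gamma}\subseteq D^{2n}$ be the union of finitely many $A$-definable families of thin sets, each with a fixed direction and bound. By saturation it suffices to find $z,\gamma$ such that $z+Q_\gamma^n$ contains $b$ and misses $\Phi$, and $(a,b)\notin\Theta_{z,\gamma}$.

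The first two conditions hold for $(z,\gamma)=(b-\nu,j)$ whenever $j\in\NN$ and $\nu\in Q_j^n$. Suppose the third fails for all these choices. Then $(a,b)$ belongs to each of the sets
\[
X_{\nu,j}=\{(x,y):(x,y)\in\Theta_{y-\nu,\,j}\}\qquad(j\in\NN,\ \nu\in Q_j^n).
\]
These sets are $A$-definable and lie in one definable family. Lemma \ref{l:period} gives a single $m$ such that all of them contain $(a,b)+m\Lambda^{2n}$.

For $\lambda,\nu\in(Q_j\cap m\Lambda)^n$ we get $(a+\lambda,b+\nu)\in X_{\nu,j}$, which says that $(a+\lambda,b+\nu)\in\Theta_{b,j}$. So $\Theta_{b,j}$ contains a grid of size $|Q_j\cap m\Lambda|$. For large $j$ this contradicts \eqref{e:grid}.
\end{proof}

\subsection{Coordinates on the group}
Let $G$ be as in Proposition \ref{p:fc}. Parameter sets in this section contain parameters for $G$. The next lemma, and the use of maximal rank after it, follow ideas of \cite{HHPg}.

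\begin{lemma}\label{l:reduce}
For $D=\Gamma$ or $D=\KK/\OO$ there are $A$, $g\in G$ and $a\in D\setminus\acl(A)$ with $\acl(Ag)=\acl(Aa)$.
\end{lemma}

\begin{proof}
Choose $A$ and $g\in G\setminus\acl(A)$ with $\dim(g/A)=0$. The element $g$ is definable over a tuple from $\KK$. Adding a suitable initial segment of that tuple to $A$, we may assume that also $g\in\acl(Ay)$ for a single $y\in\KK$. Then $y\notin\acl(A)$, and additivity gives $\dim(y/Ag)=1$.

Take a formula $\psi$ over $A$ such that $\psi(g,y)$ holds and $\psi(G,y')$ is finite for every $y'$. The set $Y=\psi(g,\KK)$ is infinite, so it contains a ball. Also $0\notin Y$, since $g\notin\acl(A)$. By (P1), $Y$ contains maximal balls, and the set of their radii has an $Ag$-definable element $\gamma$. If $\beta$ is a maximal ball of radius $\gamma$, then the ball of radius $\gamma-1$ containing $\beta$ meets both $Y$ and its complement. By \eqref{e:balls} there are finitely many such $\beta$. Fix one, so that $\beta\in\acl(Ag)$. Only finitely many $x$ satisfy $\beta\subseteq\psi(x,\KK)$, so also $g\in\acl(A\beta)$.

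If $\beta\in\acl(A\gamma)$, take $a=\gamma$. Otherwise we can choose $t\in\KK$ with $v(t)=\gamma$ and $\beta\notin\acl(At)$. Replace $A$ by $At$ and take $a=t^{-1}\beta\in\KK/\OO$.
\end{proof}

Fix such a $D$. Let $n\ge1$ be maximal such that, over some $A$, an element of $G$ is interalgebraic with an independent tuple $a\in D^n$. The maximum exists. Indeed, by Lemma \ref{l:period} and compactness, $\tp(a/A)$ is realised by all points of an infinite grid. So it has dp-rank at least $n$, and $n$ is at most the dp-rank of $G$.

A \emph{correspondence} is a definable set $R\subseteq G\times D^n$ whose two projections have finite fibres. In the rest of this section $gh$ denotes the product in $G$.

\begin{lemma}\label{l:product}
Let $R,S$ be $A$-definable correspondences. Suppose $R(g,a)$ and $S(h,b)$ hold, with $(a,b)$ independent over $A$. Then there is $m\ge1$ such that for every $\lambda\in m\Lambda^n$ there are $g',h'\in G$ and $\nu\in\Lambda^n$ with
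\[
R(g',a+\lambda),\qquad S(h',b+\nu),\qquad g'h'=gh.
\]
\end{lemma}

\begin{proof}
We first claim that if $(a,b)$ is independent over $A'\supseteq A$, then $a$ is independent over $A'\cup\{gh\}$. Suppose instead that $a_i$ is algebraic over $A'a_{\ne i}\cup\{gh\}$. Then so are $g$, $h$ and $b$. Over $A'a_{\ne i}$, the element $gh$ is therefore interalgebraic with the independent $(n+1)$-tuple $(a_i,b)$. This contradicts the maximality of $n$.

For $x\in D^n$ consider the finite set
\[
\Phi(x)=\{y\in D^n:\exists g',h'\ (R(g',x)\wedge S(h',y)\wedge g'h'=gh)\}.
\]
Let $m$ be given by Lemma \ref{l:period} for the family $X_{z,\gamma}=\{x:\Phi(x)\cap(z+Q_\gamma^n)\ne\emptyset\}$.

Suppose that $\lambda\in m\Lambda^n$ and that $\Phi(a+\lambda)$ misses $b+\Lambda^n$. Apply Lemma \ref{l:box} to $\Phi(a+\lambda)$ to obtain $z,\gamma$. Then $a+\lambda\notin X_{z,\gamma}$, whereas $a\in X_{z,\gamma}$ because $b\in\Phi(a)$. By the claim, $a$ is independent over $Az\gamma\cup\{gh\}$, and $X_{z,\gamma}$ is definable over this set. This contradicts the choice of $m$.
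\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fc}]
By the definition of $n$ and Lemma \ref{l:period}, there is a correspondence $R$ whose projection $X\subseteq D^n$ contains an infinite grid. Let $M=M^{\rm eq}$ be a small model over which $G$ and $R$ are defined. Then $X(M)$ contains arbitrarily large finite grids.

By \eqref{e:grid}, some ultrafilter on $X(M)$ contains no thin set. Consequently, for every small $B\supseteq M$ there is $b\in X$, independent over $B$, with $\tp(b/B)$ finitely satisfiable in $M$. Call such a $b$ \emph{free over $B$}. Finite satisfiability gives
\begin{equation}\label{e:coheir}
B\cap\acl(Cb)\subseteq\acl(C)\qquad\text{whenever }M\subseteq C\subseteq B.
\end{equation}

For $u\in G(M)\setminus\FC(G)$ and $w\in G(M)$, the set $\{c:cuc^{-1}=w\}$ is empty or a coset of a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such sets cannot cover $G$. By saturation there is $c\in G$ such that
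\begin{equation}\label{e:c}
u\in G(M)\text{ and }cuc^{-1}\in G(M)\quad\Longrightarrow\quad u\in\FC(G).
\end{equation}

Choose $a$ free over $\acl(Mc)$, and then $b$ free over $\acl(Mca)$. By \eqref{e:coheir}, $(a,b)$ is independent over $Mc$. Choose $g,h$ with $R(g,a)$ and $R(h,b)$. Apply Lemma \ref{l:product}, over $Mc$, to the correspondences $\{(xc^{-1},y):R(x,y)\}$ and $R$. For some $m$ and every $\lambda\in m\Lambda^n$ we obtain $g_\lambda,h_\lambda$ with
\[
R(g_\lambda,a+\lambda),\qquad h_\lambda\in\acl(Mb),\qquad g_\lambda c^{-1}h_\lambda=gc^{-1}h.
\]
Put $u_\lambda=g_\lambda^{-1}g\in\acl(Ma)$. By \eqref{e:coheir},
\[
cu_\lambda c^{-1}=h_\lambda h^{-1}\in\acl(Mca)\cap\acl(Mb)=M.
\]
Hence $u_\lambda\in\acl(Mc)\cap\acl(Ma)=M$, again by \eqref{e:coheir}. By \eqref{e:c}, $u_\lambda\in\FC(G)$. Since $R$ has finite fibres, the map $\lambda\mapsto u_\lambda$ is finite-to-one. So $\FC(G)$ is infinite.
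\end{proof}

\section{From the FC-centre to an abelian normal subgroup}

The next result holds in any NIP theory. The subgroup must be defined without new parameters, because $K$ is not assumed saturated.

\begin{prop}\label{p:ab}
If $G$ is $\emptyset$-definable and $\FC(G)$ is infinite, then $G$ has an infinite $\emptyset$-definable abelian normal subgroup.
\end{prop}

\begin{proof}
Let $\Delta_n=\{g:|g^G|\le n\}$ and $C_n=C_G(\Delta_n)$. Let $k$ be as in (P3). Then $C_n$ is $\emptyset$-definable, normal, and of index at most $n^k$. If some $\Delta_n$ is infinite, then $Z(C_n)$ contains the infinite group $C_n\cap\langle\Delta_n\rangle$, and we are done. Assume that all $\Delta_n$ are finite.

Some $\FC(G)\cap C_n$ is abelian. Otherwise we can inductively choose noncommuting pairs $a_i,b_i\in\FC(G)$ such that elements of different pairs commute. For finite $I$, the product $\prod_{i\in I}b_i$ then commutes with $a_j$ exactly when $j\notin I$, contradicting NIP. So $G$ has an infinite abelian normal subgroup $A\le\FC(G)$, possibly not definable.

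Let $S$ be the $\emptyset$-definable set of elements that commute with all their conjugates. It is the union of all abelian normal subgroups, so $A\subseteq S$.

We claim that $C_A(\bar s)$ is infinite for every $\bar s=(s_1,\dots,s_k)\in S^k$. By Fitting's theorem, $A$ and the normal closures of the $s_i$ generate a nilpotent group $W$. Let $A_j=A\cap Z_j(W)$, where $Z_j$ is the upper central series. The map $a\mapsto([a,s_i])_i$ sends $A_{j+1}$ to $A_j^k$, and each fibre lies in a coset of $C_A(\bar s)$. If $C_A(\bar s)$ were finite, then all $A_j$, and hence $A$, would be finite. This proves the claim.

Fix $r\in\NN$. The sets $\{\bar s\in S^k:|A\cap\Delta_n\cap C_G(\bar s)|\ge r\}$ are definable, since $A\cap\Delta_n$ is finite. They increase with $n$ and cover $S^k$. By saturation, the set for some $n$ is all of $S^k$. By (P3) and the finiteness of $\Delta_n$,
\[
A\cap\Delta_n\cap C_G(S)=A\cap\Delta_n\cap C_G(\bar s)\quad\text{for some }\bar s\in S^k.
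\]
So $|A\cap C_G(S)|\ge r$ for every $r$. As $A\subseteq S$, this intersection lies in $Z(C_G(S))$, which is the required subgroup.
\end{proof}

\section{The adjoint representation}

We construct $\Ad$ directly on interpretable groups by the group chunk method. The passage from $\Ad$ to the automorphism group of a semisimple Lie algebra follows \cite{PPS} and \cite{GHM}.

\begin{lemma}\label{l:rank}
Let $f$ be an $A$-definable partial map $\KK^d\to\KK^r$, defined at a point $a$ with $\dim(a/A)=d$. Then $\dim(f(a)/A)\le\rk Df(a)$. So the fibre of $f$ through $a$ has dimension at least $\dim\ker Df(a)$.
\end{lemma}

\begin{proof}
Let $s=\dim(f(a)/A)$. Choose $s$ coordinates of $f(a)$ and $d-s$ coordinates of $a$ that together form a basis of $(a,f(a))$ over $A$. Write this tuple as $f_1(a)$. By (P4), $a=f_2(f_1(a))$ for an $A$-definable $f_2$. Since $a$ is generic, $f_2\circ f_1$ is the identity near $a$. By (P5) and the chain rule, $Df_1(a)$ is invertible. Hence $\rk Df(a)\ge s$. The last assertion follows by additivity.
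\end{proof}

Let $G$ be a $\emptyset$-definable group of dimension $d>0$. A \emph{chart over $A$} is a pair $(\varphi,a)$, where $\varphi$ is an $A$-definable injection from an open subset of $\KK^d$ into $G$, and $a$ is generic over $A$ in its domain. Its \emph{germ} is the germ at $0$ of
\[
\theta_{\varphi,a}(x)=\varphi(a+x)\varphi(a)^{-1}.
\]

Every $A$-definable $X\subseteq G$ of dimension $d$ contains the image of a chart. To see this, take $g\in X$ generic over $A$ and a tuple $y$ from $\KK$ with $g\in\dcl(y)$. Let $y'$ be a basis of $y$ over $Ag$, and put $A'=Ay'$. By additivity $\dim(g/A')=d$. By (P4), $g$ is interdefinable over $A'$ with $y$, and so with a basis $a\in\KK^d$ of $y$ over $A'$. This gives a chart with $\varphi(a)=g$. Since $K\prec\KK$, there is also a $\emptyset$-definable injection $\chi$ from a nonempty open subset of $\KK^d$ into $G$.

\begin{lemma}\label{l:charts}
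\begin{enumerate}
\item Any two germs of charts differ by a change of coordinates which, with its inverse, is differentiable near $0$.
\item In the coordinates of such a germ, multiplication, inversion and conjugation by any fixed element of $G$ are defined and differentiable near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $(\varphi,a)$ and $(\psi,b)$ be charts over $A$ with $\dim(ab/A)=2d$. Put $w=\varphi(a)^{-1}\psi(b)$. Then $\dim(ab/Aw)\ge d$, and the equation $\varphi(x)w=\psi(y)$ makes $a$ and $b$ interdefinable over $Aw$. So each is generic over $Aw$. By (P5) the equation defines a bijection $y=f(x)$ between neighbourhoods of $a$ and $b$, differentiable in both directions. It satisfies $\varphi(x)\varphi(a)^{-1}=\psi(f(x))\psi(b)^{-1}$, as required. In general, compare both charts with $(\chi,c)$, for $c$ generic over all the data.

(2) Given $t\in G$, take $a$ generic over $t$. Then $t\theta_{\chi,a}t^{-1}$ is the germ of the chart $(t\chi,a)$. By (1), the class $\mathcal C$ of germs equivalent to germs of charts is closed under conjugation. It is also closed under pointwise inversion, since $\theta_{\varphi,a}(x)^{-1}$ is conjugate to the germ of the chart $(x\mapsto\varphi(x)^{-1},a)$. This deals with conjugation and inversion.

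For multiplication, take $a,b,c$ in the domain of $\chi$ with $\dim(a,b,c)=3d$, and let $g,h,l$ be their images. The pair $(a,b)$ is generic over the product $ghl$. So the equation $\chi(a+x)\chi(b+y)\chi(c+z)=ghl$ defines $z$ as a differentiable function of $(x,y)$ near $0$. Rewrite it as
\[
\bigl(g^{-1}\theta_{\chi,a}(x)g\bigr)\cdot\theta_{\chi,b}(y)=h\,\theta_{\chi,c}(z)^{-1}h^{-1}.
\]
All three germs here belong to $\mathcal C$, which proves the claim.
\end{proof}

Fix the germ $\theta$ of a chart. Let $\Ad(c)$ be the derivative at $0$ of $x\mapsto\theta^{-1}(c\theta(x)c^{-1})$. This gives a definable homomorphism $\Ad:G\to\GL_d(\KK)$. Its kernel does not depend on $\theta$.

\begin{lemma}\label{l:ker}
$\ker\Ad=\{c\in G:\dim c^G=0\}$.
\end{lemma}

\begin{proof}
By additivity, $\dim c^G=0$ exactly when $\dim C_G(c)=d$. In that case $C_G(c)$ contains the image of a chart, so $\Ad(c)=1$.

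Conversely, suppose $\Ad(c)=1$. Put $\delta(x)=x^{-1}cxc^{-1}$ and $f=\theta^{-1}\circ\delta\circ\theta$. At $0$, multiplication has derivative $(x,y)\mapsto x+y$ and inversion has derivative $-1$. Hence $Df(0)=\Ad(c)-1=0$. For fixed $y$ we have
\[
\delta(x)=y^{-1}\,\delta(xy^{-1})\,cyc^{-1}.
\]
Differentiating at $x=y$ shows that $Df$ vanishes on a ball about $0$. By Lemma \ref{l:rank}, $f$ has a fibre of dimension $d$. The fibres of $\delta$ are cosets of $C_G(c)$, so $\dim C_G(c)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The FC-centre is the increasing union of the $\emptyset$-definable sets $\Delta_n$. So it is finite in $K$ exactly when it is finite in $\KK$, and then the two agree.

Suppose it is finite. By Proposition \ref{p:fc}, every definable subset of $G$ of dimension $0$ is finite. In particular $d>0$, and Lemma \ref{l:ker} gives
\begin{equation}\label{e:ker}
\ker\Ad=\FC(G).
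\end{equation}
The existence of a definable homomorphism to $\GL_d$ with this finite kernel descends to $K$. The second assertion follows from Proposition \ref{p:ab}.
\end{proof}

Now let $L\le\GL_n(\KK)$ be $\emptyset$-definable of dimension $d>0$. By (P5) and Lemma \ref{l:rank}, a germ $\theta$ is differentiable as a map into $M_n(\KK)$, and $D\theta(0)$ is injective. The image $\fl$ of $D\theta(0)$ does not depend on the chart, so it is $\emptyset$-definable. The group $L$ acts on $\fl$ by matrix conjugation, and this action is $\Ad$. Differentiating $\theta(x)Y\theta(x)^{-1}$ for $Y\in\fl$ shows that $\fl$ is a Lie subalgebra of $M_n(\KK)$.

For every linear subspace $V\subseteq M_n(\KK)$ we have
\begin{equation}\label{e:cent}
\dim C_L(V)\ \ge\ \dim\{X\in\fl:[X,V]=0\}.
\end{equation}
Indeed, take a basis $(Y_i)$ of $V$ and a chart $(\varphi,a)$ over it. The fibres of $f(x)=(\varphi(x)^{-1}Y_i\varphi(x))_i$ inject into cosets of $C_L(V)$. The map $D\theta_{\varphi,a}(0)$ identifies $\ker Df(a)$ with the space on the right. Now apply Lemma \ref{l:rank}.

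\begin{proof}[Proof of Theorem \ref{B}]
(a)$\Rightarrow$(c). By Theorem \ref{A}, $F=\FC(G)$ is finite, and we may identify $L=G/F$ with a $\emptyset$-definable subgroup of $\GL_d(\KK)$. Since $F$ is finite, $\FC(L)=1$.

The group $L$ has no infinite $\emptyset$-definable abelian normal subgroup $N/F$. Otherwise the conjugacy classes of $N$ would have size at most $|F|$. By (P3), $Z(N)$ would then have finite index in $N$, contradicting (a).

Suppose $\fl$ is not semisimple. Let $\fa$ be the last nonzero term of the derived series of its radical. It is abelian, $\emptyset$-definable and $L$-invariant. Let $V$ be the commutant of $\fa$ in $M_d(\KK)$. As $\fa\subseteq V$, the commutant of $V$ lies in $V$ and is therefore commutative. So $C_L(V)$ is a $\emptyset$-definable abelian normal subgroup of $L$. By \eqref{e:cent} its dimension is at least $\dim\fa>0$, a contradiction.

Thus $\fl$ is semisimple, and $\Aut(\fl)$ has dimension $\dim\fl=\dim L$. By \eqref{e:ker} applied to $L$, conjugation embeds $L$ in $\Aut(\fl)$. The image is open by (P2). All of this is defined over $K$.

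(c)$\Rightarrow$(b). Let $\mathbf S$ be the identity component of the algebraic group of automorphisms of $\fg$. It is semisimple and centreless. Since $\pi(G)$ is open, its Zariski closure contains $\mathbf S$. Let $N\trianglelefteq G$ be abelian. The Zariski closure of $\pi(N)$ meets $\mathbf S$ in an abelian normal subgroup of $\mathbf S$, which must be trivial. So $\pi(N)$ is finite, and so is $N$.

(b)$\Rightarrow$(a) is trivial.
\end{proof}

\section{Finite central extensions of bounded groups}

\begin{prop}\label{p:split}
Let $L$ be a closed subgroup of $1+p^2M_n(\OO)$, and let $\pi:H\to L$ be a surjective homomorphism with finite central kernel $F$, all $\emptyset$-definable. Then $H$ has a $\emptyset$-definable subgroup of finite index meeting $F$ trivially.
\end{prop}

A $P$-minimal theory need not have a model on a local field, so we cannot transfer results about compact $p$-adic groups. Instead we imitate arguments about powerful $p$-groups \cite{DDMS}, using induction along $\Gamma$.

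For $N\le1+p^2M_n(\OO)$ put $N_\gamma=\{x\in N:v(x-1)\ge\gamma\}$. These are normal subgroups, equal to $N$ for $\gamma\le0$. Elements $x,y\in N$ agree modulo $N_\gamma$ exactly when $v(x-y)\ge\gamma$. The quotient $N_\gamma/N_{\gamma+1}$ is central in $N/N_{\gamma+1}$ and has order at most $c:=q^{n^2}$.

Let $m\ge1$ and $\mu=v(m)\in\NN$. For distinct $x,y\in N$,
\begin{equation}\label{e:power}
v\bigl(x^m-y^m-m(x-y)\bigr)>\mu+v(x-y).
\end{equation}
To see this, write $x=1+X$ and $y=1+Y$, and expand. For $2\le j\le m$ we have $v(X^j-Y^j)\ge v(X-Y)+2(j-1)v(p)$, while $v\binom mj\ge\mu-v(j)\ge\mu-(j-1)v(p)$.

In particular $v(x^m-y^m)=\mu+v(x-y)$. Applying \eqref{e:power} to $(xz,x)$ and to $(z,1)$ also gives
\begin{equation}\label{e:mult}
(xz)^m\equiv x^mz^m\pmod{N_{\gamma+1}}\qquad(x\in N,\ z\in N_{\gamma-\mu}).
\end{equation}

\begin{lemma}\label{l:powers}
Let $N\le1+p^2M_n(\OO)$ be closed and definable, and let $P=\{x^m:x\in N\}$. Then $N=PT$ for some $T\subseteq N$ with $|T|\le c^{\mu c}$.
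\end{lemma}

\begin{proof}
The $m$th power map induces an injection $N_{\gamma-\mu}/N_{\gamma-\mu+1}\to N_\gamma/N_{\gamma+1}$. Call $\gamma$ \emph{bad} if this is not surjective. If $\mu=0$, no $\gamma$ is bad. If $\mu>0$, definable induction shows that $\gamma\mapsto[N_\gamma:N_{\gamma+1}]\in\{1,\dots,c\}$ is nondecreasing on each coset of $\mu\Gamma$. So there are at most $\mu c$ bad values.

For each bad $\gamma$ choose a set of representatives for $N_\gamma/N_{\gamma+1}$. Let $T$ be the product of these sets, in increasing order of $\gamma$. Let $T_{<\gamma}$ be the product over the bad values below $\gamma$.

We prove $N=PT_{<\gamma}N_\gamma$ by definable induction on $\gamma\ge0$. The case $\gamma=0$ is trivial. Suppose $y=x^mtw$ with $t\in T_{<\gamma}$ and $w\in N_\gamma$. If $\gamma$ is bad, then $tw\in T_{<\gamma+1}N_{\gamma+1}$. Otherwise $w\equiv z^m$ modulo $N_{\gamma+1}$ for some $z\in N_{\gamma-\mu}$. Centrality and \eqref{e:mult} then give $y\equiv(xz)^mt$ modulo $N_{\gamma+1}$. This completes the induction.

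So for each $y\in N$, the sets $\{(x,t)\in N\times T:v(x^mt-y)\ge\gamma\}$ form a definable chain of nonempty closed bounded sets. By (P6), $y\in PT$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:split}]
We may assume that $L$ is infinite. Write $W^{[m]}$ for the subgroup generated by the $m$th powers in a group $W$.

\emph{Step 1: power subgroups.} Let $W\le H$ be definable with $\pi(W)$ closed, and let $P$ be its set of $m$th powers. By Lemma \ref{l:powers}, $W$ is covered by at most $b(m):=|F|c^{\mu c}$ right translates of $P$. The set $P$ is symmetric and contains $1$. If $x_r\cdots x_1$ is a shortest expression of an element as a product from $P$, then each translate contains at most three of the partial products $x_i\cdots x_1$. So $W^{[m]}$ is the set of products of $3b(m)$ elements of $P$. It is therefore definable, uniformly in $W$, and has index at most $b(m)$ in $W$.

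\emph{Step 2: splitting near the identity.} Let $(\varphi,a)$ be a chart of $H$ over $\emptyset$, with germ $\theta$. Since $F$ is finite, (P4) gives $a\in\dcl(\pi\varphi(a))$. Hence $\pi\theta$ is injective on a ball $\beta_0$ about $0$. Choose a ball $\beta\subseteq\beta_0$ about $0$ with $\theta(\beta)\theta(\beta)^{-1}\subseteq\theta(\beta_0)$.

The ball $a+\beta$ is an imaginary of dimension $0$, so $\pi\varphi(a)$ is generic in $L$ over it. By (P2), $\pi\theta(\beta)$ contains $L_{\gamma_0}$ for some $\gamma_0\ge0$. By injectivity on $\beta_0$, the set $\Sigma=\theta(\beta)\cap\pi^{-1}(L_{\gamma_0})$ is a subgroup, and $\pi^{-1}(L_{\gamma_0})=\Sigma\times F$.

\emph{Step 3: splitting on a finite index subgroup.} Put $m=|F|$ and $r=(c\,b(m))!$. By Step 1, $U=H^{[r]}$ is $\emptyset$-definable, normal, and of finite index. So $\pi(U)$ is open in $L$, hence closed. Put
\[
U_\gamma=U\cap\pi^{-1}(L_\gamma),\qquad V_\gamma=U_\gamma^{[m]}.
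\]
By Step 1 these are uniformly definable normal subgroups of $H$, and $|U_\gamma/V_{\gamma+1}|\le c\,b(m)$. Thus $r$th powers in $H$ act trivially by conjugation on $U_\gamma/V_{\gamma+1}$. So $U$ acts trivially, and this quotient is abelian.

The group $V_0$ is $\emptyset$-definable and has finite index in $H$. Let $f\in F\cap V_0$. We show by definable induction that $f\in V_\gamma$ for all $\gamma\ge0$. Suppose $f\in V_\gamma$. As $U_\gamma/V_{\gamma+1}$ is abelian, $f=z^mw$ with $z\in U_\gamma$ and $w\in V_{\gamma+1}$. Then $\pi(z)^m=\pi(w)^{-1}\in L_{\gamma+1+\mu}$. By \eqref{e:power}, $z\in U_{\gamma+1}$, and so $f\in V_{\gamma+1}$.

Finally $V_{\gamma_0}\subseteq(\Sigma\times F)^{[m]}\subseteq\Sigma$. Hence $f=1$.
\end{proof}

\section{The structure theorem}

We need three facts that concern only the pure field. For the third, compare \cite[\S3]{PYZ}.

\begin{fact}\label{f:alg}
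Let $\fs$ be a simple Lie algebra over a $p$-adically closed field.
\begin{enumerate}
\item If $\fs$ is isotropic, then $E(\fs)$ is a nonabelian simple group.
\item If $\fs$ is not isotropic, then $\Aut(\fs)$ is bounded.
\item If $\fs$ is isotropic, then $E(\fs)$ has finite index in $\Aut(\fs)$. For some $r$ it equals the set $\Omega_r$ of products of $r$ elements $\exp(\ad X)$ with $\ad X$ nilpotent. In particular it is semialgebraic.
\end{enumerate}
\end{fact}

\begin{proof}
Part (1) is Tits' simplicity theorem \cite{Ti}. Over a finite extension $\mathbb F$ of $\Qp$ there are only finitely many simple Lie algebras of each dimension \cite[III.4]{Se}. So (2) and (3) transfer from $\mathbb F$, with uniform bounds on $r$ and on the index.

Over $\mathbb F$, part (2) is the Bruhat--Tits--Rousseau theorem \cite{Pr}. In the isotropic case $E(\fs)$ is open and of finite index \cite[6.14]{BT73}. It remains to find $r$.

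The nilpotent elements span a nonzero ideal, hence all of $\fs$. So some $\Omega_j$ is a neighbourhood of $1$, and each compact subset of $E(\fs)$ lies in some $\Omega_j$. A maximal split torus $\mathbf T$ of the adjoint group $\mathbf S$ is a maximal torus of a split semisimple subgroup \cite[7.2]{BT65}. The images of the coroots of that subgroup generate a finite index subgroup $T'$ of $\mathbf T(\mathbb F)$. This $T'$ lies in some $\Omega_j$, because $\SL_2(\mathbb F)$ is boundedly generated by unipotents.

By the Cartan decomposition, $\mathbf S(\mathbb F)=CT'C$ for a compact set $C$. If $c_1tc_2\in E(\fs)$, write it as $(c_1tc_1^{-1})(c_1c_2)$. The first factor lies in $\Omega_j$, and the second in the compact set $CC\cap E(\fs)$. This gives $r$.
\end{proof}

The next lemma is a $P$-minimal version of a theorem of Tits proved in \cite{Pr}. Other definable versions appear in \cite{GHM,PYZ}.

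\begin{lemma}\label{l:unb}
Let $\fs=\fs_1,\dots,\fs_l$ be simple Lie algebras over $\KK$. Let $L\le\prod_i\Aut(\fs_i)$ be definable and open, with unbounded projection to $\Aut(\fs)$. Then $\fs$ is isotropic and $E(\fs)\le L$.
\end{lemma}

\begin{proof}
Isotropy follows from Fact \ref{f:alg}(2). The subgroup $H=L\cap\Aut(\fs)$ is open and closed in $\Aut(\fs)$, and is normalised by the projection of $L$. Choose a basis $(X_i)$ of $\fs$ consisting of nilpotent elements, scaled so that $\exp(t\ad X_i)\in H$ for all $t\in\OO$. The sets
\[
Y_\gamma=\{X\in\fs\text{ nilpotent}:\ v(X)=0,\text{ and }\exp(t\ad X)\in H\text{ whenever }v(t)\ge-\gamma\}
\]
form a definable chain of closed bounded sets. They are nonempty. Indeed, some $h$ in the projection of $L$ has $v(hX_i)\le-\gamma$ for some $i$, and then a scalar multiple of $hX_i$ lies in $Y_\gamma$. By (P6) there is a nilpotent $X\ne0$ with $\exp(t\ad X)\in H$ for all $t\in\KK$.

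Let $\mathbf S$ be the adjoint group of $\fs$. By Jacobson--Morozov there is an algebraic homomorphism $\rho:\SL_2\to\mathbf S$ sending the upper unitriangular group onto $\exp(\KK\ad X)$. As $H$ is open, $\rho^{-1}(H)$ also contains a nontrivial lower unitriangular matrix. By the Bruhat decomposition, $\rho^{-1}(H)=\SL_2(\KK)$. So $H$ contains all values of the cocharacter $\lambda(t)=\rho(\diag(t,t^{-1}))$.

Let $\mathbf U^\pm$ be the unipotent radicals of the opposite parabolic subgroups defined by $\lambda$, and let $\mathbf Z$ be the centraliser of $\lambda$. Each element of $\mathbf U^\pm(\KK)$ is conjugated into the open group $H$ by some $\lambda(t)$. So $H$ contains the group generated by $\mathbf U^+(\KK)$ and $\mathbf U^-(\KK)$. That group is normalised by the $\KK$-points of the big cell $\mathbf U^-\mathbf Z\mathbf U^+$. These generate $\mathbf S(\KK)$, since the cell is Zariski open and $\mathbf S(\KK)$ is Zariski dense. So $H$ contains a nontrivial normal subgroup of $E(\fs)$, and Fact \ref{f:alg}(1) finishes the proof.
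\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $\fg=\fs_1\oplus\dots\oplus\fs_l$ as a sum of simple ideals over $K$. They remain simple over $\KK$. Put
\[
G_1=C_G(\ker\pi)\cap\pi^{-1}\Bigl(\prod_i\Aut(\fs_i)\Bigr),\qquad F=G_1\cap\ker\pi,\qquad L=\pi(G_1).
\]
Then $G_1$ has finite index in $G$, $F$ is central in $G_1$, and $L$ is open. Number the ideals so that $L$ has unbounded projection exactly for $i\le k$, and let $\fg'=\bigoplus_{i>k}\fs_i$.

By Lemma \ref{l:unb}, $L$ contains $E=\prod_{i\le k}E(\fs_i)$. The group $B_0=L\cap\prod_{i>k}\Aut(\fs_i)$ is bounded and open in $\Aut(\fg')$. By Fact \ref{f:alg}(3), $E\times B_0$ has finite index in $L$.

Identify $\fg'$ with $\KK^n$ over $K$. The set $\{x:B_0x\subseteq\OO^n\}$ is a $\emptyset$-definable $B_0$-invariant submodule of $\OO^n$ containing a ball. Definable ideals of $\OO$ are principal by (P1), so definable submodules of $\OO^n$ are free, by induction on $n$. After a change of basis over $K$ we may therefore assume $B_0\le\GL_n(\OO)$. The group $B_1=B_0\cap(1+p^2M_n(\OO))$ is closed and has finite index in $B_0$. By Proposition \ref{p:split}, $G_1\cap\pi^{-1}(B_1)$ has a $\emptyset$-definable finite index subgroup $B$ on which $\pi$ is injective. Its image is bounded and open.

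Let $\widetilde E=G_1\cap\pi^{-1}(E)$. For $b\in B$, the map $x\mapsto[x,b]$ on $\widetilde E$ induces a homomorphism $E\to F$. It is trivial because $E$ is perfect. Also $\widetilde E\cap B\subseteq F\cap B=1$. So $\widetilde EB$ is a direct product, and it has finite index in $G$. If $\pi(G)$ is bounded, then $k=0$ and $B$ has finite index.

For the last assertion let $m=|F|$. For $y\in E$, the $m$th power of a lift of $y$ to $\widetilde E$ does not depend on the lift. Call it $s(y)$. Since $\exp(\ad X)=\exp(\ad X/m)^m$, Fact \ref{f:alg}(3) gives $r$ such that every $y\in E$ has the form $y_1^m\cdots y_r^m$ with $y_i\in E$. The group $E$ is semialgebraic, so by (P4) the $y_i$ can be chosen as $\emptyset$-definable functions of $y$. Then $y\mapsto s(y_1)\cdots s(y_r)$ is a $\emptyset$-definable set-theoretic section of $\widetilde E\to E$. Thus $G$ is in $\emptyset$-definable bijection with finitely many copies of $E\times\pi(B)$.
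\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Such a group $G$ is definably semisimple. It has no nontrivial finite normal subgroup and no proper definable subgroup of finite index. So Theorem \ref{C} gives $G\cong E(\fs_1)\times\dots\times E(\fs_k)\times B$. If $\fg'\ne0$, a sufficiently small congruence subgroup of $B$ is a proper nontrivial definable normal subgroup. Hence $B=1$ and $k=1$. The converse and the last assertion follow from Fact \ref{f:alg}.
\end{proof}

\section{Examples}\label{s:ex}

\noindent\emph{The hypothesis of Theorem \ref{A}.}
The affine group $K\rtimes K^\times$ has trivial FC-centre but is not definably semisimple. So the hypothesis is strictly weaker than definable semisimplicity.

It cannot be weakened to ``every finite index subgroup has finite centre''. Consider the group $(K/\OO)\rtimes\OO^\times$ from \cite{HHP22}. Its finite index subgroups are the groups $(K/\OO)\rtimes U$ with $U$ of finite index in $\OO^\times$. These have finite centre, since $U$ acts faithfully and contains a nontrivial power of $1+p^2$. But $\dim K/\OO=0$, so every definable linear representation has finite image on $K/\OO$, and hence infinite kernel.

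\smallskip\noindent\emph{The kernel over the unbounded factor.}
The metaplectic double cover of $\SL_2(\Qp)$ is definable in $\Qp$, because Kubota's cocycle \cite{Ku} is built from the Hilbert symbol. It is definably semisimple by Theorem \ref{B}. Being a nonsplit double cover of $\SL_2(\Qp)$, it has no proper infinite normal subgroup, and so no proper subgroup of finite index. It is well known not to be linear. So in Theorem \ref{C} the factor $\widetilde E$, unlike $B$, cannot be made linear.

\smallskip\noindent\emph{The bounded factor need not be semialgebraic.}
Let $K$ be an elementary extension of $\Qp^{\rm an}$ whose value group has an element $\gamma>\mathbb Z$. Let $\alpha\in\mathbb Z_p\setminus\mathbb Q$. Let $B$ consist of the $g\in\SL_3(\OO)$ such that
\[
v\bigl(g-\diag(x,x^\alpha,x^{-1-\alpha})\bigr)\ge\gamma\quad\text{for some }x\in1+p^2\OO.
\]
This is a definable bounded open subgroup of $\SL_3(K)$, so it is definably semisimple. If it were semialgebraic, its trace on $\SL_3(\Qp)$ would be semialgebraic too, by definability of types over $\Qp$ \cite{Del}. That trace is a one-dimensional analytic group which is Zariski dense in a two-dimensional torus, so it is not semialgebraic.

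\end{document}
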